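\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\nn}{\mathbf n}
\newcommand{\ff}{\mathbf f}

\begin{document}
\title[Yamabe metrics on finite covers]{Exponentially many solutions of the Yamabe problem on covers of conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Yamabe equation
\[
-\frac{4(n-1)}{n-2}\Delta_g v+\Scal_g\,v=n(n-1)v^{\frac{n+2}{n-2}},\qquad v>0,
\]
on the finite covers of a closed locally conformally flat manifold $M$ of dimension $n\ge3$ with positive Yamabe constant. For $M=S^1\times S^{n-1}$, Kobayashi and Schoen found that the number of solutions grows linearly with the degree $d$ of the cover. For other infinite fundamental groups, the argument of Hebey--Vaugon and Bettiol--Piccione gives about $\log d$ solutions along suitable towers. We prove that if $\pi_1(M)$ is not virtually cyclic, then every cover with few short loops carries at least
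\[
e^{cd}
\]
non-isometric solutions. Exponential growth persists for all nearby metrics, conformally flat or not.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

This paper is about the Yamabe equation
\begin{equation}\label{Y}
-\frac{4(n-1)}{n-2}\Delta_g v+\Scal_g\,v=n(n-1)v^{\frac{n+2}{n-2}},\qquad v>0\quad\text{on }M,
\end{equation}
where $(M,g)$ is a closed connected Riemannian manifold of dimension $n\ge3$ with positive Yamabe constant.

The solutions of \eqref{Y} correspond to the metrics $v^{4/(n-2)}g$ of scalar curvature $n(n-1)$. A solution on a finite cover of $M$ also lifts to a complete metric on the universal cover. If $M$ is locally conformally flat, this lift is a periodic solution of the singular Yamabe problem on a domain of the sphere \cite{SY}.

Equation \eqref{Y} always has a solution, by the work of Yamabe, Trudinger, Aubin \cite{Au} and Schoen \cite{S1}. It may have many. Kobayashi \cite{Ko} and Schoen \cite{S3} analyzed $S^1\times S^{n-1}$, where the number of solutions is of the order of the length of the circle. Pollack \cite{Po1} obtained any prescribed number of solutions after a $C^0$-small change of the conformal class, and Petean \cite{Pe} studied products with a small factor.

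Finite covers give multiplicity without changing the local geometry. Hebey and Vaugon \cite{HV} observed that the lift of a solution to a cover of large degree cannot be a minimizer. Bettiol and Piccione \cite{BP} deduced that {\it if $\pi_1(M)$ has infinite profinite completion, then the number of solutions is unbounded along a tower of covers}. This argument gains one solution each time the degree is multiplied by a large constant, so it gives at best about $\log d$ solutions in degree $d$. For products of a sphere with a hyperbolic surface, Bettiol, Piccione and Santoro \cite{BPS} found further solutions by bifurcation from the product metrics.

We ask how fast the number of solutions really grows with the degree. To our knowledge this has remained open for conformally flat manifolds whose fundamental group is not virtually cyclic. We show that the growth is exponential on all covers with few short loops.

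Our solutions consist of a number of standard bubbles proportional to $d$. Gluing spheres in balanced configurations goes back to Schoen \cite{S2}, and chains of bumps along the edges of a network were used by Ao, Musso, Pacard and Wei \cite{AMPW}. We need a reduction whose constants do not depend on the number of bubbles. For a subcritical Neumann problem, such a reduction was carried out by Lin, Ni and Wei \cite{LNW}, and by Ao, Wei and Zeng \cite{AWZ} at a fixed separation, which permits a positive density of peaks.

Two difficulties are particular to our problem. First, exponential multiplicity in periodic equations usually comes from an isolated one-bump solution \cite{CZR}. Here the bubbles form a continuous family, parametrized by hyperbolic space, and nothing pins them. We place them along a geodesic net whose junctions are held in place by the negative curvature. Each edge may then carry either of two numbers of bubbles, independently of the other edges. Second, such a net must be found in an arbitrary cover. This is done by a random construction in Lemma \ref{net}.

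Fix a point of $M$. A connected cover $M'\to M$ of degree $d$ is called {\it $R$-deep} if, for at least $9d/10$ of the points above the fixed point, every loop of length at most $R$ based there is contractible in $M'$. Our results are as follows.

\begin{theorem}\label{T1}
Let $(M,g)$ be closed, connected and locally conformally flat, with $n\ge3$ and positive Yamabe constant. Assume that $\pi_1(M)$ has no cyclic subgroup of finite index. Then there are $R,c>0$ such that on every $R$-deep cover of degree $d$, the conformal class of the lift of $g$ contains at least $e^{cd}$ pairwise non-isometric metrics of scalar curvature $n(n-1)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $(M,g)$ be as in Theorem \ref{T1}. There are $R,c,\varepsilon_0>0$ and a $C^2$-neighbourhood of $g$ with the following property. For every smooth metric $h$ in this neighbourhood and every $R$-deep cover of degree $d$, equation \eqref{Y} for the lift of $h$ has at least $e^{cd}$ solutions, any two of which are at distance at least $\varepsilon_0$ in $C^0$.
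\end{theorem}

\begin{remark}
The group $\pi_1(M)$ is linear, hence residually finite. So $M$ has a regular finite cover with no essential loop of length at most $R$, and every finite cover of that manifold is $R$-deep. The theorems apply, for example, to $S^{n-k}\times Y$ for every closed hyperbolic manifold $Y$ of dimension $2\le k<n/2$. This gives exponentially many periodic solutions of the singular Yamabe problem on $S^n\setminus S^{k-1}$.
\end{remark}

\begin{remark}
The assumption on $\pi_1(M)$ is necessary. If the group is finite, all solutions are round \cite{Ob}. If it is infinite and virtually cyclic, the solutions lift to rotationally symmetric metrics on $\R\times S^{n-1}$ \cite{CGS}, and the count of \cite{Ko,S3} is linear in $d$. On deep covers of conformally flat manifolds the growth is therefore bounded, linear or at least exponential, according to the fundamental group.
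\end{remark}

\begin{remark}
For $h=g$ the order of growth in Theorem \ref{T2} is optimal. By an estimate of Schoen (see \cite{Po2}), the complete conformal metrics of scalar curvature $n(n-1)$ on a fixed domain of the sphere have locally uniformly bounded conformal factors. Hence all solutions on all covers of $M$ obey one $C^1$ bound. Covering $M'$ by $O(d)$ small balls, we see that a family of solutions at mutual distance at least $\varepsilon$ has at most $e^{C(\varepsilon)d}$ members. We do not treat covers with many short loops, or metrics far from conformally flat ones.
\end{remark}

Section 2 fixes the notation and collects estimates on bubbles. In Section 3 we construct the net and the configurations of bubbles. The linear theory is in Section 4 and the nonlinear projected problem is solved in Section 5. Section 6 sharpens the estimate of the remainder and computes the forces on the bubbles. These forces are balanced in Section 7, and the theorems are proved in Section 8.

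The construction depends on a large integer $m$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $(M,g)$. In particular they are independent of $m$ and of the cover. The symbol $o(1)$ refers to $m\to\infty$, with the same uniformity.

\section{Notation and preliminary analysis}

Put
\[
s=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad
\LL_h=\frac1{n(n-1)}\Big(-\frac{4(n-1)}{n-2}\Delta_h+\Scal_h\Big).
\]
Then \eqref{Y} reads $\LL_gv=v^p$, and $\LL_{u^{p-1}h}v=u^{-p}\LL_h(uv)$ for $u>0$.

Let $\HH$ be the ball model of hyperbolic $(n+1)$-space, with centre $o$, distance $\rho$ and boundary $(S^n,g_0)$. For $x\ne y$ let $\nn_{xy}\in T_x\HH$ be the unit vector pointing to $y$. We use three known facts about $M$.
\begin{itemize}
\item[(A)] $M$ is conformal to $\Omega/\Gamma$. Here $\Gamma\cong\pi_1(M)$ is a discrete group of M\"obius transformations, its limit set $\Lambda$ has measure zero, and $\Omega=S^n\setminus\Lambda$ is the universal cover (Schoen--Yau \cite{SY}; see also \cite{CL}).
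\item[(B)] The series $\sum_{\gamma\in\Gamma}e^{-s_1\rho(o,\gamma o)}$ converges for some $s_1\in(0,s)$ (Nayatani \cite{Na}).
\item[(C)] $\Gamma$ acts cocompactly on the convex hull $\mathcal C\subset\HH$ of $\Lambda$ (Izeki \cite{Iz}).
\end{itemize}
Since $\Gamma$ is not virtually cyclic, it is non-elementary. After a conjugation we may assume $o\in\mathcal C$. The connected covers of degree $d$ are the manifolds $M'=\Omega/\Gamma'$, where $\Gamma'\subset\Gamma$ has index $d$.

The bubble centred at $x\in\HH$ is
\[
U_x(\xi)=\Big(\frac{1-|x|^2}{|x-\xi|^2}\Big)^s,\qquad \xi\in S^n.
\]
The metric $g_x=U_x^{p-1}g_0$ is round. Let $\mu_x$ be its volume, normalized to be a probability measure. Put $G_x=\LL_{g_x}^{-1}$ and $G=G_o$. These operators have positive kernels, and
\begin{equation}\label{cov}
G(U_x^pf)=U_x\,G_xf,\qquad G_x1=1.
\end{equation}
Let $\omega_x(\xi)\in T_x\HH$ be the unit vector pointing to $\xi$. Its components span the first spherical harmonics of $g_x$, and $\Pi_x$ denotes the orthogonal projection onto them.

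A M\"obius map $\gamma$ acts on conformal factors by $\gamma^*u=|D\gamma|^s\,u\circ\gamma$, and $\gamma^*U_{\gamma x}=U_x$. The quotient of two conformal factors invariant under $\Gamma'$ is a function on $M'$. An invariant factor is given by the Poincar\'e series
\[
u_*=\sum_{\gamma\in\Gamma}U_{\gamma o}.
\]
For a metric $h$ of positive scalar curvature on $M$, we write $B_h$ for the inverse of $\LL_h$ on $M'$.

\begin{lemma}\label{L21}
{\rm(i)} For all $z\in\HH$ we have $\sum_\gamma e^{-s_1\rho(z,\gamma o)}\le C$. In particular $\rho(z,\gamma o)\le t$ for at most $Ce^{st}$ elements $\gamma$.

{\rm(ii)} Let $D\ge0$. For every $\xi\in\Omega$ there is $z\in\Gamma o$ such that
\[
C_D^{-1}e^{-s\rho(z,x)}\le \frac{U_x(\xi)}{u_*(\xi)}\le C_De^{-s\rho(z,x)}\qquad\text{whenever }\rho(x,\Gamma o)\le D.
\]

{\rm(iii)} The metric $g_*=u_*^{p-1}g_0$ descends to a smooth metric on $M$, conformal to $g$, with positive scalar curvature. Moreover
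\begin{equation}\label{GB}
G(u_*^pf)=u_*B_{g_*}f\qquad\text{for } f\in C(M').
\end{equation}
\end{lemma}

\begin{proof}
(i) Projecting $z$ to $\mathcal C$ does not increase its distance to any $\gamma o$. By (C) the projection is within a bounded distance of $\Gamma o$, so (B) applies.

(ii) By invariance we may take $\xi$ in a fixed compact subset of $\Omega$. The set $\{\rho(\cdot,\Gamma o)\le D\}$ accumulates on $S^n$ only at $\Lambda$, so $|x-\xi|$ is bounded below on it. Thus $U_x(\xi)$ is comparable to $e^{-s\rho(o,x)}$ and $u_*(\xi)$ is comparable to $1$. Take $z=o$.

(iii) For the same reason the series for $u_*$ converges in $C^\infty_{\rm loc}(\Omega)$, and $\LL_{g_0}u_*=\sum U_{\gamma o}^p>0$. By (ii) with $x=z$ we have $u_*^p\le C\sum U_{\gamma o}^p$. Hence $G(u_*^p)\le Cu_*$ by \eqref{cov}, and $u_*^p$ is integrable on $S^n$. So $G(u_*^pf)/u_*$ is a function on $M'$, and it solves $\LL_{g_*}v=f$.
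\end{proof}

The next lemma describes the interaction of two bubbles.

\begin{lemma}\label{L22}
There is $b_n>0$ such that for $x,y\in\HH$ and $t=\rho(x,y)$,
\begin{gather}
\|U_y/U_x\|_{L^{1+1/n}(\mu_x)}\le Ce^{-st},\label{int1}\\
\int\frac{U_y}{U_x}\,\omega_x\,d\mu_x=e^{-st}\big(b_n+O(e^{-t})\big)\nn_{xy}\qquad (t>0).\label{int2}
\end{gather}
\end{lemma}

\begin{proof}
We may take $x=o$ and $y=\tanh(t/2)\xi_0$ with $\xi_0\in S^n$. With $\beta=|\xi-\xi_0|/2$ we have
\[
e^{st}U_y(\xi)=\big(\beta^2+e^{-2t}(1-\beta^2)\big)^{-s}.
\]
This is at most $\beta^{2-n}$, which lies in $L^{1+1/n}(S^n)$. It differs from $\beta^{2-n}$ by at most $C\beta^{2-n}\min(1,e^{-2t}\beta^{-2})\le Ce^{-t}\beta^{1-n}$, and $\beta^{1-n}$ is integrable. By symmetry the integral in \eqref{int2} is parallel to $\xi_0$. Finally $b_n=\int\beta^{2-n}\,\xi\cdot\xi_0\,d\mu_o$ is positive, because $\beta^{2-n}$ increases with $\xi\cdot\xi_0$.
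\end{proof}

\section{The configuration space}

Choose a Schottky subgroup of $\Gamma$ of rank two. Let $\mathcal S$ be the set of its reduced words of length $m$. It is closed under inversion and has $N=4\cdot3^{m-1}$ elements. The Cayley tree embeds quasi-isometrically in $\HH$, so there is $C_0\ge1$ such that for large $m$
\begin{equation}\label{len}
m/C_0\le\rho(o,ao)\le C_0m\qquad(a\in\mathcal S).
\end{equation}
If $[o,ao]$ and $[o,a'o]$ make a small angle, they stay close for a long time. By the Morse lemma, $a$ and $a'$ then have a long common prefix. Hence there is $\theta\in(0,1)$, independent of $m$, such that for large $m$
\begin{equation}\label{ang}
\#\{a'\in\mathcal S:\ \angle_o(ao,a'o)<\theta\}\le N/160\qquad(a\in\mathcal S).
\end{equation}
Our parameters are
\[
\ell=m^{1/3},\quad L=m^{1/2},\quad \eta=m^{-2},\quad T=e^{-s\ell},\quad \tau=T^2,\quad\lambda=10/N.
\]
From now on $m$ is large. Note that $T$ is smaller than any power of $1/m$.

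An {\it edge} is a pair $\{\gamma,\gamma a\}$ with $\gamma\in\Gamma$ and $a\in\mathcal S$. We draw its {\it vertices} at $\gamma o$ and $\gamma ao$, and the edge itself as the geodesic segment between them.

\begin{lemma}\label{net}
There is $R=R(m)$ such that for every $R$-deep cover $\Omega/\Gamma'$ of degree $d$ there is a $\Gamma'$-invariant graph, made of such edges, with the following properties.
\begin{itemize}
\item[(a)] $\Gamma'$ acts freely on its vertices and on its edges, and there are at least $\lambda d$ orbits of edges.
\item[(b)] Every vertex has at least three edges, and any two of them make an angle at least $\theta$.
\item[(c)] Two edges with no common vertex are at distance at least $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a coset $\Gamma'\gamma$ {\it deep} if $\rho(\gamma o,\gamma'\gamma o)>3C_0m$ for all $\gamma'\in\Gamma'\setminus\{1\}$. The cosets correspond to the points above the base point, and the loops at such a point represent the subgroup $\gamma^{-1}\Gamma'\gamma$. Choose $R$ so that each of the finitely many elements of $\Gamma$ that move $o$ by at most $3C_0m$ is represented by a loop of length at most $R$. Then at least $9d/10$ cosets are deep.

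Right multiplication by $a\in\mathcal S$ permutes the cosets. So there are at least $\frac45Nd$ pairs $(\Gamma'\gamma,a)$ with both $\Gamma'\gamma$ and $\Gamma'\gamma a$ deep. They give at least $\frac25Nd$ orbits of edges. No such edge is reversed by an element of $\Gamma'$. Moreover, if two such edges are at distance less than $L$, then their distinct vertices lie in distinct cosets, by \eqref{len}.

Select each deep coset independently with probability $\lambda$. Call an edge {\it present} if both of its vertices lie in selected cosets. The expected number of orbits of present edges is at least $\frac25Nd\lambda^2=4\lambda d$. Call a present edge $E$ {\it bad} if some other present edge $E'$ satisfies one of the following:
\begin{itemize}
\item[1.] $E'$ shares a vertex with $E$ and makes an angle less than $\theta$ with it;
\item[2.] $E'$ shares no vertex with $E$ and is at distance less than $L$ from it.
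\end{itemize}
We estimate the probability of these events, given that $E$ is present. By \eqref{ang}, the first has probability at most $2\lambda N/160=1/8$.

For the second, fix $a\in\mathcal S$ and choose $1$-dense sets of $O(m)$ points on $E$ and on $[o,ao]$. All these points lie in $\mathcal C$. By (C) and Lemma \ref{L21}(i), at most $Cm^2e^{sL}$ translates of $[o,ao]$ come within distance $L$ of $E$. So the second event has probability at most $Cm^2e^{sL}N\lambda^2=o(1)$.

Thus $E$ is bad with conditional probability at most $1/4$. Delete all bad edges. Let $n_0$ be the number of selected cosets and $n_1$ the number of remaining orbits of edges. The expectation of $n_1-2n_0$ is at least $3\lambda d-2\lambda d$, so $n_1-2n_0\ge\lambda d$ for some selection.

As long as some vertex has at most two edges, delete its orbit together with the incident edges. This does not decrease $n_1-2n_0$. The graph left at the end satisfies (a)--(c).
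\end{proof}

Fix an $R$-deep cover and this graph, and orient its edges $\Gamma'$-invariantly. We identify a vertex $v$ with the point at which it is drawn. By (b), every vertex has at most $K$ edges, where $K\ge3$ depends only on $n$ and $\theta$. Fix $D_1$ such that
\begin{equation}\label{D1}
2e^{-D_1}\cot(\theta/4)\le 2/5.
\end{equation}

Let $r_E$ be the length of the edge $E$. A {\it pattern} $\kappa$ is a $\Gamma'$-invariant choice of integers
\[
k_E\in\{\lfloor r_E/\ell\rfloor,\ \lfloor r_E/\ell\rfloor+1\}.
\]
There are at least $2^{\lambda d}$ patterns, and each $k_E$ is comparable to $m^{2/3}$.

Given $\kappa$, we place points as follows. For each vertex $v$ we choose $x_v$ in the closed ball $\bar B(v,D_1)$. For an edge $E$ from $v$ to $v'$, let $\sigma_E$ be the segment from $x_v$ to $x_{v'}$, and denote its length by $k_E\ell_E$. Then
\begin{equation}\label{lE}
\ell_E=\ell+O(m^{-1/3}).
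\end{equation}
Take Fermi coordinates $(r,\zeta)\in\R\times\R^n$ along $\sigma_E$, using a parallel normal frame that depends continuously on $(x_v,x_{v'})$. For $0\le j\le k_E$ we place a point at
\[
(j\ell_E+t_j,\ \zeta_j),\qquad |t_j|\le\eta,\quad|\zeta_j|\le\eta,
\]
with $t_j=0$ and $\zeta_j=0$ for $j=0$ and $j=k_E$.

All choices are made on representatives of the orbits and extended by $\Gamma'$. They form a product $\mathcal P_\kappa$ of finitely many closed balls. We denote by $X$ the resulting $\Gamma'$-invariant set of points, and write $X\in\mathcal P_\kappa$. Two consecutive points on an edge are {\it neighbours}, written $x\sim y$. Their distance is $\ell+o(1)$. By convexity $\sigma_E$ stays within $D_1$ of $E$, so $X$ lies within a fixed distance $D$ of $\Gamma o$.

On $\Omega$ we define
\[
W=\sum_{x\in X}U_x+\tau u_*,\qquad \Theta=\sum_{x\in X}U_x^p+(\tau u_*)^p .
\]

\begin{lemma}\label{L32}
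For $X\in\mathcal P_\kappa$, $x\in X$ and $z\in\HH$,
\begin{gather}
\sum_{y\in X,\ y\ne x,\ y\not\sim x}e^{-s\rho(x,y)}\le CT^2,\label{sum1}\\
\sum_{y\in X}e^{-s\rho(z,y)}\le C\big(e^{-s\rho(z,X)}+\tau\big),\label{sum2}\\
W^p\le C\Theta,\qquad \Theta\le Cu_*^p.\label{WT}
\end{gather}
\end{lemma}

\begin{proof}
Let $E,E'$ be two edges at a vertex $v$. By (b), the Gromov product at $v$ of their other ends is bounded. It remains bounded when the three points move by at most $D_1$, and it can only decrease when the ends slide towards the common point. Hence
\begin{equation}\label{grom}
\rho(y,y')\ge\rho(x_v,y)+\rho(x_v,y')-C\qquad(y\in\sigma_E,\ y'\in\sigma_{E'}).
\end{equation}
So if two points of $X$ are $j$ steps apart along one edge, or along two adjacent edges, their distance is at least $j(\ell-1)-C$. By (c), points on edges with no common vertex are at distance at least $L/2$.

In particular $X$ is $\ell/2$-separated, and distinct points of $X$ have distinct nearest points in $\Gamma o$. Lemma \ref{L21}(i) then gives
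\begin{equation}\label{tail}
\sum_{y\in X,\ \rho(z,y)\ge L/4}e^{-s\rho(z,y)}\le Ce^{-(s-s_1)L/4}\le\tau .
\end{equation}

Fix an edge containing $x$. On it and the adjacent edges there are at most $2K$ points $j$ steps from $x$. Summing over $j\ge2$ and using \eqref{tail} for the other points, we obtain \eqref{sum1}.

By (c), the edges that carry a point within $L/4$ of $z$ are pairwise adjacent. So there are at most $K$ of them. If $\sigma_E(r_0)$ is the point of $\sigma_E$ nearest to $z$, then
\[
\rho(z,\sigma_E(r))=\rho(z,\sigma_E(r_0))+|r-r_0|+O(1).
\]
Hence the sum of $e^{-s\rho(z,y)}$ over the points of one edge is at most $C$ times its largest term. Together with \eqref{tail} this proves \eqref{sum2}.

By \eqref{sum2} and Lemma \ref{L21}(ii), we have $W\le C\max(\max_xU_x,\tau u_*)$ and $W\le Cu_*$. Since $\Theta\le W^p$, this gives \eqref{WT}.
\end{proof}

\section{Linear theory}

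We shall correct each bubble on its own sphere $(S^n,g_x)$. For this reason only the linearization at a single bubble has to be inverted.

\begin{proposition}\label{P41}
For $f\in L^1(\mu_x)$ there is a unique $\phi=A_xf\in L^1(\mu_x)$ with
\[
(\LL_{g_x}-p)\phi=f-\Pi_xf,\qquad\Pi_x\phi=0.
\]
It satisfies $\|A_xf\|_{L^1(\mu_x)}\le C\|f\|_{L^1(\mu_x)}$ and $\|A_xf\|_{C^0}\le C\|f\|_{L^n(\mu_x)}$.
\end{proposition}

\begin{proof}
We have $\LL_{g_x}-p=-\frac4{n(n-2)}(\Delta_{g_x}+n)$ on a unit round sphere, and the kernel of this operator consists of the first harmonics. Its generalized Green function is bounded by $C\,\mathrm{dist}^{2-n}$, which lies in $L^{n/(n-1)}$.
\end{proof}

The second estimate is needed only for Theorem \ref{T2}.

\begin{proposition}\label{P42}
If $h$ is close to $g_*$ in $C^2(M)$, then on every finite cover
\[
\|B_hf\|_{C^0}\le C\|f\|_{C^0},\qquad \|(B_h-B_{g_*})f\|_{C^0}\le C\|h-g_*\|_{C^2}\|f\|_{C^0}.
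\]
\end{proposition}

\begin{proof}
The scalar curvature of $h$ has a positive lower bound, so the first estimate follows from the maximum principle. Fix $r_0$ less than the injectivity radius of $g_*$ on $M$. The function $v=(B_h-B_{g_*})f$ solves
\[
\LL_hv=f_1:=(\LL_{g_*}-\LL_h)B_{g_*}f.
\]
Let $\alpha$ be the supremum of the $L^n$ norms of $f_1$ on balls of radius $r_0$. Interior estimates give $\alpha\le C\|h-g_*\|_{C^2}\|f\|_{C^0}$.

Let $|v|$ be maximal at $y$. On the ball of radius $r_0$ about $y$ write $v=v_1+v_2$, where $\LL_hv_1=f_1$ and $v_1$ vanishes on the boundary. Then $|v_1|\le C\alpha$. Since $\LL_hv_2=0$ and the zeroth order coefficient is bounded below, $|v_2(y)|\le(1-c_1)|v(y)|$ for a fixed $c_1>0$. Hence $|v(y)|\le C\alpha$.
\end{proof}

From now on $h$ is any smooth metric on $M$ so close to $g_*$ that, on every finite cover,
\begin{equation}\label{hclose}
\|(B_h-B_{g_*})f\|_{C^0}\le\tau^p\|f\|_{C^0}.
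\end{equation}

\section{The nonlinear projected problem}

Fix $X\in\mathcal P_\kappa$. Let $\mathcal B$ be the Banach space of families $\Phi=((\phi_x)_{x\in X},\psi)$ with
\[
\phi_x\in C(S^n),\quad \Pi_x\phi_x=0,\quad \phi_{\gamma x}\circ\gamma=\phi_x\ \ (\gamma\in\Gamma'),\quad \psi\in C(M').
\]
The norm $\|\Phi\|$ is the largest of the sup norms of the components. We set
\begin{equation}\label{ansatz}
u=\sum_{x\in X}U_x(1+\phi_x)+\tau u_*\psi,\qquad F=\frac{|u|^p}{\Theta},\qquad \EE_x=F-1-p\phi_x .
\end{equation}
The function $F$ belongs to $C(M')$. We also regard it as a function defined almost everywhere on $S^n$. The projected problem is
\begin{equation}\label{proj}
\left\{\begin{aligned}
\phi_x&=A_x\EE_x\qquad(x\in X),\\
\psi&=\tau^{p-1}B_{g_*}F+\tau^{-1}(B_h-B_{g_*})\big(u_*^{-p}\Theta F\big).
\end{aligned}\right.
\end{equation}

\begin{proposition}\label{P51}
Problem \eqref{proj} has a solution with $\|\Phi\|\le CT^{1/n}$, for which $F$ depends continuously on $X\in\mathcal P_\kappa$ in $C(M')$. If in addition
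\begin{equation}\label{red}
\ff_x:=\frac1{p\,b_n}\int F\,\omega_x\,d\mu_x=0\qquad\text{for all }x\in X,
\end{equation}
then $v=u/u_*$ is a smooth positive solution of $\LL_hv=v^p$ on $M'$.
\end{proposition}

\begin{proof}
Let $\|\Phi\|,\|\Phi'\|\le1/4$, and let primes denote the quantities built from $\Phi'$. Then $|u|\le2W$ and $|u-u'|\le\|\Phi-\Phi'\|W$. By \eqref{WT},
\begin{equation}\label{Fb}
0\le F\le C,\qquad |F-F'|\le C\|\Phi-\Phi'\|.
\end{equation}
Put $w_x=W/U_x-1$ and $\bar w_x=\min(w_x,1)$. From \eqref{int1}, \eqref{sum1} and Lemma \ref{L21}(i) we get
\begin{equation}\label{wb}
\|w_x\|_{L^{1+1/n}(\mu_x)}\le CT,\qquad
\|\bar w_x\|_{L^n(\mu_x)}\le\|w_x\|_{L^1(\mu_x)}^{1/n}\le CT^{1/n}.
\end{equation}

We claim that
\begin{gather}
|\EE_x|\le C(\bar w_x+\phi_x^2),\label{E1}\\
|\EE_x-\EE_x'|\le C\big(\bar w_x+\|\Phi\|+\|\Phi'\|\big)\|\Phi-\Phi'\|,\label{E2}\\
\Big|\EE_x-p\sum_{y\ne x}\frac{U_y}{U_x}\Big|\le C\big(\phi_x^2+\|\Phi\|\,w_x+w_x^{1+1/n}\big).\label{E3}
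\end{gather}
Where $w_x>1/8$, all three follow from \eqref{Fb}. Where $w_x\le1/8$, we have
\[
\frac u{U_x}=1+\phi_x+\sum_{y\ne x}\frac{U_y}{U_x}+O(\|\Phi\|w_x)\in\Big[\frac12,\frac32\Big],\qquad \frac{\Theta}{U_x^p}=1+O(w_x^p).
\]
The term $O(\|\Phi\|w_x)$ is linear in $\Phi$, and $p>1+1/n$. So the claims follow from Taylor's formula.

Let $\mathcal T(\Phi)\in\mathcal B$ be the right-hand side of \eqref{proj}. We use Proposition \ref{P41} with \eqref{wb}--\eqref{E2} for the components $\phi_x$. For $\psi$ we use \eqref{WT}, \eqref{hclose}, \eqref{Fb} and $\tau^{p-1}\le T^{1/n}$. This gives
\begin{gather*}
\|\mathcal T(\Phi)\|\le C\big(T^{1/n}+\|\Phi\|^2\big),\\
\|\mathcal T(\Phi)-\mathcal T(\Phi')\|\le C\big(T^{1/n}+\|\Phi\|+\|\Phi'\|\big)\|\Phi-\Phi'\|.
\end{gather*}
Hence $\mathcal T$ is a contraction of a ball of radius $CT^{1/n}$ into itself.

To see the continuity, choose for a representative $x$ of each orbit a M\"obius map sending $o$ to $x$, continuously on $\mathcal P_\kappa$. Pulling back $\phi_x$ by these maps makes $\mathcal B$ independent of $X$. For fixed $\Phi$, the series in \eqref{ansatz} converge locally uniformly on $\Omega$, uniformly in $X$. So $F\in C(M')$ depends continuously on $X$. By \eqref{Fb} and dominated convergence, so does the pull-back of $\EE_x$ in $L^n(\mu_o)$. Thus $\mathcal T(\Phi)$ is continuous in $X$, and so are the fixed point and the corresponding $F$.

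Finally, the first line of \eqref{proj} says that $\LL_{g_x}(1+\phi_x)=F-\Pi_xF$. If \eqref{red} holds, then $\Pi_xF=0$, and \eqref{cov} gives
\[
U_x(1+\phi_x)=G(U_x^pF).
\]
In particular $F\not\equiv0$. We sum over $x$, add $\tau u_*\psi$ and use \eqref{GB}. The result is
\[
v=B_{g_*}(u_*^{-p}\Theta F)+(B_h-B_{g_*})(u_*^{-p}\Theta F)=B_h(|v|^p).
\]
By the strong maximum principle $v$ is positive, and by elliptic regularity it is smooth.
\end{proof}

\section{An improved estimate}

The forces between neighbours are of size $T$, which is much smaller than the bound $T^{1/n}$ on $\Phi$. We therefore need a better estimate of the remainder, and it holds in $L^1$.

\begin{lemma}\label{L61}
The solution in Proposition \ref{P51} satisfies $\|\phi_x\|_{L^1(\mu_x)}\le CT$.
\end{lemma}

\begin{proof}
By Proposition \ref{P41}, \eqref{wb} and \eqref{E1},
\[
\|\phi_x\|_{L^1(\mu_x)}\le CT+C\|\Phi\|\,\|\phi_x\|_{L^1(\mu_x)}.
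\]
The last term can be absorbed on the left.
\end{proof}

\begin{proposition}\label{P61}
The vectors $\ff_x$ are $\Gamma'$-equivariant and continuous on $\mathcal P_\kappa$, and
\begin{equation}\label{force}
\ff_x=\sum_{y\sim x}e^{-s\rho(x,y)}\nn_{xy}+O(T^{1+1/n}).
\end{equation}
\end{proposition}

\begin{proof}
The first two statements follow from the construction and Proposition \ref{P51}. Since $\Pi_x(1+p\phi_x)=0$, we may replace $F$ by $\EE_x$ in the definition of $\ff_x$. By Lemma \ref{L61} and \eqref{wb}, the right-hand side of \eqref{E3} has integral $O(T^{1+1/n})$. Hence
\[
\ff_x=\frac1{b_n}\sum_{y\ne x}\int\frac{U_y}{U_x}\,\omega_x\,d\mu_x+O(T^{1+1/n}).
\]
By \eqref{int1} and \eqref{sum1}, the points that are not neighbours of $x$ contribute $O(T^2)$. For the neighbours we use \eqref{int2} and $e^{-\ell}\le T^{1/n}$.
\end{proof}

\section{The reduced problem: a fixed point procedure}

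\begin{proposition}\label{P71}
For every pattern $\kappa$ there is $X_\kappa\in\mathcal P_\kappa$ for which \eqref{red} holds.
\end{proposition}

\begin{proof}
We compute the forces first inside the edges and then at the vertices.

{\it Step 1: points inside an edge.} In Fermi coordinates the metric is $\cosh^2|\zeta|\,dr^2+g_{\mathbb H^n}$. The distance between $x=(r,\zeta)$ and $x'=(r',\zeta')$ is given by
\[
\cosh\rho=\cosh|\zeta|\cosh|\zeta'|\cosh(r-r')-\frac{\sinh|\zeta|}{|\zeta|}\,\frac{\sinh|\zeta'|}{|\zeta'|}\,\zeta\cdot\zeta'.
\]
Let $x,x'$ be neighbours. Then $|\zeta|,|\zeta'|\le\eta$ and $e^{-|r-r'|}\le\eta^2$. This formula and its derivative in $(r,\zeta)$ give
\begin{equation}\label{fermi}
\rho(x,x')=|r-r'|+O(\eta^2),\qquad \nn_{xx'}=\big(\operatorname{sign}(r'-r),\,-\zeta\big)+O(\eta^2).
\end{equation}
Put $T_E=e^{-s\ell_E}$, so that $T_E=(1+o(1))T$ by \eqref{lE}. For $0<j<k_E$, let $(\ff_j^\parallel,\ff_j^\perp)$ be the Fermi components of $\ff_x/T_E$ at the $j$-th point of $E$. Since $T^{1/n}\le\eta^2$, \eqref{force} and \eqref{fermi} yield
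\begin{equation}\label{chain}
\ff_j^\parallel=-s(\mathsf Dt)_j+O(\eta^2),\qquad \ff_j^\perp=-2\zeta_j+O(\eta^2),
\end{equation}
where $(\mathsf Dt)_j=t_{j+1}-2t_j+t_{j-1}$. With zero boundary values, $\mathsf D^{-1}$ has norm at most $k_E^2$ in the sup norm, and $k_E^2\eta=O(m^{-2/3})$. Therefore the vectors
\begin{equation}\label{map1}
\hat t=t+s^{-1}\mathsf D^{-1}\ff^\parallel,\qquad \hat\zeta=\zeta+\tfrac12\ff^\perp
\end{equation}
satisfy $|\hat t_j|\le\eta$ and $|\hat\zeta_j|\le\eta$.

{\it Step 2: vertices.} Let $v'$ run over the vertices adjacent to $v$. Each $x_{v'}$ is within $D_1$ of $v'$, and by \eqref{len} both points are far from $x_v$. So \eqref{force} and \eqref{fermi} give
\[
T^{-1}\ff_{x_v}=\sum_{v'}\nn_{x_vv'}+o(1).
\]
Suppose that $\rho(v,x_v)=D_1$, and let $\nu=-\nn_{x_vv}$ be the outer normal of the ball at $x_v$. Let $\alpha$ and $\beta$ be the angles of the triangle $v\,x_v\,v'$ at $v$ and at $x_v$. The dual law of cosines gives
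\[
\tan(\alpha/2)\tan(\beta/2)\le e^{-D_1}.
\]
By Lemma \ref{net}(b), we have $\alpha\ge\theta/2$ for all $v'$ but at most one. For these $v'$, \eqref{D1} gives $\beta\le2/5$, and so $\nn_{x_vv'}\cdot\nu=-\cos\beta\le-9/10$. There are at least three edges at $v$. Hence
\begin{equation}\label{inward}
T^{-1}\ff_{x_v}\cdot\nu\le1-\tfrac{18}{10}+o(1)<0 .
\end{equation}

{\it Step 3: conclusion.} Write $x_v=\exp_vy_v$ with $|y_v|\le D_1$, and move $\ff_{x_v}$ to $T_v\HH$ by parallel transport along the radius. Let $\hat y_v$ be the point of the closed ball of radius $D_1$ in $T_v\HH$ nearest to $y_v+T^{-1}\ff_{x_v}$. Together with \eqref{map1}, this defines a continuous map of $\mathcal P_\kappa$ into itself. By Brouwer's theorem it has a fixed point.

At the fixed point, \eqref{map1} shows that the forces inside the edges vanish. At a vertex, either $\ff_{x_v}=0$, or $|y_v|=D_1$ and $\ff_{x_v}$ is a positive multiple of $\nu$. The second case is excluded by \eqref{inward}.
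\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Propositions \ref{P51} and \ref{P71} give, for each pattern $\kappa$, a solution $v_\kappa=u_\kappa/u_*$ of $\LL_hv=v^p$ on $M'$. It remains to tell these solutions apart. For $z\in\HH$ put
\[
H_\kappa(z)=\int\frac{u_\kappa}{U_z}\,d\mu_z .
\]

\begin{lemma}\label{L81}
There is a constant $D_2$, independent of $m$, such that
\begin{equation}\label{detect}
H_\kappa\ge\tfrac34\ \text{ on }X_\kappa,\qquad H_\kappa(z)\le\tfrac14\ \text{ if }\rho(z,X_\kappa)\ge D_2 .
\end{equation}
If $\kappa\ne\kappa'$, then one of $X_\kappa$, $X_{\kappa'}$ contains a point at distance at least $\ell/5$ from the other.
\end{lemma}

\begin{proof}
By \eqref{int1} and Lemma \ref{L21}(i),
\begin{equation}\label{ustar}
\int\frac{u_*}{U_z}\,d\mu_z\le C\qquad(z\in\HH).
\end{equation}
Hence $H_\kappa(x)\ge1-\|\Phi\|-C\tau$ for $x\in X_\kappa$. By \eqref{int1} and \eqref{sum2}, $H_\kappa(z)\le C(e^{-s\rho(z,X_\kappa)}+\tau)$. This proves \eqref{detect}.

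Suppose that an edge $E$ is divided into $k$ parts by $\kappa$ and into $k+1$ parts by $\kappa'$. The corresponding points of $X_\kappa$ and $X_{\kappa'}$ are within $D_1+1$ of the points that divide $E$ into equal parts. Let $j=\lfloor k/2\rfloor$. The distance from the $j$-th point of the first division to the second division is
\[
\frac{r_E\min(j,k-j)}{k(k+1)}\ge\frac\ell4,
\]
since $r_E\ge k\ell$. By \eqref{grom} and Lemma \ref{net}(c), the points on the other edges are at distance at least $L/2$ from it. The claim follows.
\end{proof}

We now fix $m$ so large that all the preceding statements hold and $\ell/5>2D+2D_2$.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} If $\kappa\ne\kappa'$, Lemma \ref{L81} gives a point $z$ with $|H_\kappa(z)-H_{\kappa'}(z)|\ge1/2$. By \eqref{ustar}, $\|v_\kappa-v_{\kappa'}\|_{C^0}$ is bounded below by a positive constant. So we have at least $2^{\lambda d}$ uniformly separated solutions for every $h$ satisfying \eqref{hclose}. By Proposition \ref{P42}, these metrics fill a $C^2$-neighbourhood of $g_*$. Since $g$ differs from $g_*$ by a fixed smooth conformal factor, the theorem follows. \qed

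\medskip

For Theorem \ref{T1} we also have to count the conformal symmetries of the cover.

\begin{lemma}\label{L82}
Let $\Gamma'\subset\Gamma$ have index $d\ge2$. There is a list of at most $d^C$ M\"obius maps normalizing $\Gamma'$ such that every M\"obius map normalizing $\Gamma'$ agrees on $\mathcal C$ with $\gamma'\varphi$, for some $\gamma'\in\Gamma'$ and some $\varphi$ in the list.
\end{lemma}

\begin{proof}
View the points of $S^n$ as null lines in $\R^{n+1,1}$. Let $V$ be the span of $\Lambda$, and let $q=\dim V\ge3$. Choose non-empty relatively open sets $O_1,\dots,O_q\subset\Lambda$ such that any points $\xi_i\in O_i$ span $V$. A M\"obius map fixing such points multiplies the corresponding null vectors by numbers $\lambda_i>0$ with $\lambda_i\lambda_j=1$ for $i\ne j$. So it is the identity on $V$. Thus the restriction of a M\"obius map to $\mathcal C$ is determined by the images of $\xi_1,\dots,\xi_q$.

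The pairs of fixed points of loxodromic elements of $\Gamma$ are dense in $\Lambda\times\Lambda$. Hence, independently of $\Gamma'$, we can choose Schottky subgroups of rank two with limit sets in $O_1,\dots,O_q$. In the $i$-th of them, two positive words of length $\lfloor\log_2d\rfloor+1$ lie in the same coset of $\Gamma'$. So $\Gamma'$ contains a loxodromic element $\gamma_i$ with attracting fixed point $\xi_i\in O_i$ and $\rho(o,\gamma_io)\le C\log d$.

Let $\varphi$ normalize $\Gamma'$. It preserves the limit set $\Lambda$ of $\Gamma'$, and hence $\mathcal C$. By (C), after multiplying $\varphi$ on the left by an element of $\Gamma'$, we have $\rho(\varphi o,\gamma o)\le C$, where $\gamma$ is one of $d$ fixed coset representatives. The element $\varphi\gamma_i\varphi^{-1}\in\Gamma$ then moves $\gamma o$ by at most $C\log d$. By Lemma \ref{L21}(i) there are at most $d^C$ possibilities for it. Its attracting fixed point is $\varphi\xi_i$. So there are at most $d^{1+Cq}$ possibilities for $\varphi|_{\mathcal C}$.
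\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} Take $h=g_*$. Each $u_\kappa^{p-1}g_0$ descends to a metric of scalar curvature $n(n-1)$ on $M'$, conformal to the lift of $g$. An isometry from the metric of $\kappa$ to that of $\kappa_1$ lifts to a conformal map of $\Omega$. By Liouville's theorem the lift is a M\"obius map $\varphi_1$. It normalizes $\Gamma'$, and $H_{\kappa_1}\circ\varphi_1=H_\kappa$.

Let $\varphi_2$ be obtained in the same way from another pattern $\kappa_2$. Suppose that $\varphi_1$ and $\varphi_2$ correspond to the same member of the list in Lemma \ref{L82}. Changing the lift, we may assume that they agree on $\mathcal C$. Let $x\in X_{\kappa_1}$. By \eqref{detect}, there is $y\in X_\kappa$ with $\rho(x,\varphi_1y)\le D_2$. Since $y$ is within $D$ of $\mathcal C$, we have $\rho(\varphi_1y,\varphi_2y)\le2D$. By \eqref{detect} again, $\rho(\varphi_2y,X_{\kappa_2})\le D_2$. Hence
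\[
\rho(x,X_{\kappa_2})\le2D+2D_2<\ell/5 .
\]
The same holds with $\kappa_1$ and $\kappa_2$ exchanged, so $\kappa_1=\kappa_2$ by Lemma \ref{L81}.

Thus each isometry class contains the metrics of at most $d^C$ patterns, and there are at least $2^{\lambda d}d^{-C}$ classes. Since $\Gamma$ is infinite, the least degree of an $R$-deep cover tends to infinity with $R$. After increasing $R$, the number of classes is therefore at least $e^{\lambda d/2}$. \qed

\end{document}
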